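\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title{The heat equation with nonlinearity and singular potential on the boundary: a correction and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the well-posedness theorem of de Almeida, Ferreira and Precioso for the heat equation in $\R^n_+$ with a nonlinear boundary condition and a critical boundary potential. As stated in arXiv:1408.6622, the theorem is false: for some arbitrarily small data there is no solution in the asserted space. We prove two corrected forms at once. One keeps the hypotheses and changes the norm of the boundary values. The other keeps the solution space, under a condition on the free evolution that is also necessary. The linear estimates come from averaging the heat kernel over a set and computing a one-dimensional integral. No interpolation theorem, trace inequality or fractional integration is used.
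\end{abstract}

\section{Introduction}

A potential that scales like the differential operator cannot be treated as a lower order term. The model case is the inverse square potential in the heat equation, studied by Baras and Goldstein \cite{BG}. In a first order boundary condition the same role is played by $|x'|^{-1}$, and by its multipolar and anisotropic versions
\[
V(x')=\sum_{i}\frac{1}{|x'-x^i|}\,v_i\Big(\frac{x'-x^i}{|x'-x^i|}\Big),\qquad \sum_i\sup|v_i|<\infty .
\]
All of these lie in the weak Lebesgue space $L^{(n-1,\infty)}(\partial\R^n_+)$.

For $V$ in this space and $n\ge3$, we consider
\begin{equation}\label{pde}
\partial_tu=\Delta u\ \text{ in }\R^n_+,\qquad
-\partial_{x_n}u=h(u)+Vu\ \text{ on }\partial\R^n_+,\qquad u(\cdot,0)=u_0 ,
\end{equation}
where, for some $\rho>1$ and $\eta>0$,
\begin{equation}\label{h}
h(0)=0,\qquad |h(\xi)-h(\zeta)|\le\eta\,|\xi-\zeta|\,\big(|\xi|^{\rho-1}+|\zeta|^{\rho-1}\big)\quad(\xi,\zeta\in\R).
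\end{equation}
The Neumann heat kernel of the half-space is
\[
G(x,y,t)=(4\pi t)^{-n/2}\big(e^{-|x-y|^2/4t}+e^{-|x-y^*|^2/4t}\big),\qquad y^*=(y',-y_n).
\]
We set
\[
S(t)u_0(x)=\int_{\R^n_+}G(x,y,t)u_0(y)\,dy,\quad
\HH f(x,t)=\int_0^t\!\!\int_{\partial\R^n_+}G(x,y',\tau)f(y',t-\tau)\,dy'd\tau .
\]
As in \cite{AFP}, a solution of \eqref{pde} means a solution of the integral equation
\begin{equation}\label{int}
u=S(\cdot)u_0+\HH\big(h(u)+Vu\big),
\end{equation}
both in $\R^n_+$ and on $\partial\R^n_+$.

Let $\frac{\rho}{\rho-1}<n-1$, $p=n(\rho-1)$, $q=(n-1)(\rho-1)$, and let $\XX_{p,q}$ stand for $L^{(p,\infty)}(\R^n_+)\times L^{(q,\infty)}(\partial\R^n_+)$. The main result of de Almeida, Ferreira and Precioso \cite[Theorem 3.1]{AFP} makes the following assertion. If $V$ is small in $L^{(n-1,\infty)}(\partial\R^n_+)$ and $u_0$ is small in $L^{(p,\infty)}(\R^n_+)$, then \eqref{int} has a unique small solution in $BC((0,\infty);\XX_{p,q})$, which tends weakly to $u_0$ as $t\to0^+$ and depends continuously on $(u_0,V)$. All our references to \cite{AFP} are to the arXiv version; we have not compared it with the text of the journal version.

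Our purpose is to give a simple proof of this result, as far as it is true. \emph{It cannot be proved as stated, because it is false}, even for $h=0$ and $V=0$ (Theorem \ref{counter}). In \cite[Section 4.3]{AFP} the boundary values of $S(t)u_0$ are estimated by \cite[Lemma 4.1]{AFP}, a bound from $L^{(d_1,\infty)}(\R^n_+)$ to $L^{(d_2,\infty)}(\partial\R^n_+)$ that requires $d_1<d_2$. It is applied with $d_1=p$ and $d_2=q$, although $q<p$. Theorem \ref{main} repairs the statement in two ways.
\begin{itemize}
\item Under the original hypotheses, all the conclusions hold once the boundary norm $\|u(t)\|_{L^{(q,\infty)}}$ is replaced by $t^{1/(2p)}\|u(t)\|_{L^{(p,\infty)}}$, which has the same scaling. The interior norm is unchanged.
\item All the conclusions hold in the original space if the datum is measured by the norm of $S(\cdot)u_0$ in that space. Moreover, under the original hypotheses, a solution in the original space exists if and only if $S(\cdot)u_0$ belongs to it.
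\end{itemize}

We now describe the earlier work on which we draw. Ishige and Ishiwata \cite{II} treated the linear problem with $V=\lambda|x'|^{-1}$ through the Kato inequality. For $V=0$ and $h(u)=u^\rho$, Hisa and Ishige \cite{HI} gave necessary conditions and sufficient conditions for the existence of nonnegative solutions. In weak Lebesgue spaces the difficulty is the Duhamel term: taking norms under the time integral produces the divergent integral $\int_0^t d\tau/\tau$. Two ways around it are known. Yamazaki's \cite{Ya} uses duality and real interpolation. It is the one followed in \cite{AFP}, where it rests on a Sobolev trace inequality, bounds for fractional derivatives of the heat kernel, and fractional integration. Meyer's \cite{Me} is shorter. It cuts the time integral in two, applies a different Lorentz space smoothing estimate to each piece, and recombines them by the $K$-method; see \cite{OT,CITT} for later versions inside the domain.

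Our argument is closest to Meyer's, and the competition between short and long times is his idea. The simplification is that no family of smoothing estimates has to be proved first, and no decomposition has to be recombined. We average over a set $A$ of measure $R^d$, where $d=n$ in the interior and $d=n-1$ on the boundary. One use of the layer-cake formula then gives a single inequality, which controls the free term and the Duhamel term in both dimensions. The critical estimate \cite[Lemma 4.4]{AFP} reduces to
\[
R^{c}\int_0^\infty\tau^{-1/2}\max(R,\sqrt\tau)^{-c-1}\,d\tau=2+\frac2c\qquad(R,c>0).
\]
The other ingredients are classical. Testing on sets goes back to Stein and Weiss \cite{SW}, time-weighted norms are used as in Kato \cite{Ka}, and data are measured through their free evolution as in Cazenave and Weissler \cite{CW}. The contraction argument is the usual one, as in \cite{AFP}. We also prove the continuity in time and the convergence to the datum, for which \cite{AFP} gives only indications.

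Section \ref{prelim} collects the facts we need on weak Lebesgue spaces and on $G$. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Write $\Omega_n=\R^n_+$ and $\Omega_{n-1}=\partial\R^n_+=\R^{n-1}$, each with its own Lebesgue measure $|\cdot|$. For $1<r<\infty$ and $d\in\{n-1,n\}$, the Banach space $L^{(r,\infty)}(\Omega_d)$ is normed by
\begin{equation}\label{norm}
\|f\|_{r,d}=\sup\Big\{|A|^{\frac1r-1}\int_A|f|\ :\ A\subset\Omega_d,\ 0<|A|<\infty\Big\}.
\end{equation}
This equals the norm $\sup_{\lambda>0}\lambda^{1/r}f^{**}(\lambda)$ used in \cite{AFP}, and it is equivalent to $\sup_{\lambda>0}\lambda^{1/r}f^*(\lambda)$, where $f^*$ is the decreasing rearrangement (see \cite[Chapters 2 and 4]{BS}). From $(fg)^*(2\lambda)\le f^*(\lambda)g^*(\lambda)$ and $(|f|^\kappa)^*=(f^*)^\kappa$ one gets the standard inequalities
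\begin{equation}\label{holder}
\|fg\|_{r,d}\le C\|f\|_{r_1,d}\|g\|_{r_2,d}\quad\Big(\frac1r=\frac1{r_1}+\frac1{r_2}\Big),\qquad
\big\||f|^\kappa\big\|_{r/\kappa,d}\le C\|f\|_{r,d}^\kappa ,
\end{equation}
valid when all the Lebesgue exponents lie in $(1,\infty)$. A continuous curve in $L^{(r,\infty)}$ is continuous in $L^1_{\rm loc}$, and we always represent it by a jointly measurable function.

The kernel $G$ is positive and symmetric in $x,y$. Its integral in $x$ equals $1$ over $\Omega_n$ and $(\pi t)^{-1/2}e^{-y_n^2/4t}$ over $\Omega_{n-1}$. Hence, for $x,y\in\overline{\R^n_+}$,
\begin{equation}\label{G}
G(x,y,t)\le t^{-n/2},\qquad \int_{\Omega_d}G(z,y,t)\,dz\le t^{(d-n)/2}\quad(d=n-1,\,n).
\end{equation}
Differentiating the Gaussians also gives
\begin{equation}\label{Gt}
|\partial_tG(x,y,t)|\le Ct^{-1}G(x,y,2t).
\end{equation}

\section{Functional setting and results}\label{results}

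From now on $n\ge3$, $\rho>1$, $h$ satisfies \eqref{h}, and
\[
a=\frac1{\rho-1},\qquad a+1=\frac{\rho}{\rho-1}<n-1,\qquad p=\frac na,\qquad q=\frac{n-1}{a}.
\]
In particular $p>q>\rho$. For $s\in\{p,q\}$, let $\XX_{p,s}$ be the space of functions on $\overline{\R^n_+}$ whose restrictions to $\Omega_n$ and $\Omega_{n-1}$ lie in $L^{(p,\infty)}(\Omega_n)$ and $L^{(s,\infty)}(\Omega_{n-1})$. Two functions are identified if they agree a.e.\ on $\Omega_n$ and a.e.\ on $\Omega_{n-1}$. Let $E_s$ be the Banach space of continuous maps $u:(0,\infty)\to\XX_{p,s}$ with finite norm
\[
\|u\|_{E_s}=\sup_{t>0}\Big(\|u(t)\|_{p,n}+t^{\beta_s}\|u(t)\|_{s,n-1}\Big),\qquad
\beta_s=\frac12\Big(a-\frac{n-1}s\Big).
\]
Thus $\beta_p=\frac1{2p}$ and $\beta_q=0$, and $E_q=BC((0,\infty);\XX_{p,q})$ is exactly the space of \cite{AFP}. Both norms are invariant under the scaling $u\mapsto\lambda^au(\lambda x,\lambda^2t)$.

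\subsection{Well-posedness}

\begin{theorem}\label{main}
There are constants $\delta_1,K>0$, depending only on $n,\rho,\eta$, with the following property. Let $V\in L^{(n-1,\infty)}(\partial\R^n_+)$, $u_0\in L^{(p,\infty)}(\R^n_+)$ and $u_1=S(\cdot)u_0$. Assume that $\gamma=\delta_1\|V\|_{n-1,n-1}<1$, and take $\varepsilon>0$ so small that
\begin{equation}\label{small}
M=\frac{2\varepsilon}{1-\gamma}\quad\text{satisfies}\quad 4KM^{\rho-1}\le1-\gamma .
\end{equation}
\begin{itemize}
\item[(A)] (Existence and uniqueness) Let $s\in\{p,q\}$. If $u_1\in E_s$ and $\|u_1\|_{E_s}\le\varepsilon$, then \eqref{int} has exactly one solution $u\in E_s$ with $\|u\|_{E_s}\le M$. It satisfies $u(t)\rightharpoonup u_0$ in $\mathcal S'(\R^n_+)$ as $t\to0^+$.
\item[(B)] (Continuous dependence) If $\tilde u$ is the solution given by (A) for another pair $(\tilde u_0,\tilde V)$ and the same $s$, then, with $C=C(n,\rho,\eta)$,
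\[
\|u-\tilde u\|_{E_s}\le\frac{C}{1-\gamma}\Big(\|S(\cdot)(u_0-\tilde u_0)\|_{E_s}+\|V-\tilde V\|_{n-1,n-1}\Big).
\]
For $s=p$, the first norm on the right is at most $2\|u_0-\tilde u_0\|_{p,n}$.
\item[(C)] (The original hypothesis) Assume only that $\|u_0\|_{p,n}\le\varepsilon/2$. Then (A) applies with $s=p$; call its solution $u$. If $u_1\in E_q$, then
\[
u\in E_q,\qquad \|u\|_{E_q}\le\frac{2}{1-\gamma}\|u_1\|_{E_q},
\]
and every solution in $E_q$ of norm at most $M$ equals $u$. If $u_1\notin E_q$, then \eqref{int} has no solution in $E_q$.
\end{itemize}
\end{theorem}

\begin{remark}
\
\begin{itemize}
\item[(A)] For $s=q$, item (A) is the conclusion of \cite[Theorem 3.1(A)]{AFP}, with the same radius. The number $\varepsilon$ depends on $\gamma$, as it does in the proof given there. The hypothesis on $u_1$ is necessary up to a constant factor: if a solution has $\|u\|_{E_q}\le M$, then \eqref{int} and Lemma \ref{nonlinear} give $\|u_1\|_{E_q}\le 2M$.
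\item[(B)] By Lemma \ref{free}, the case $s=q$ applies whenever $|u_0(x)|\le g(x')$ and $\|u_0\|_{p,n}+\|g\|_{q,n-1}\le\varepsilon$. This includes all data with $|u_0(x)|\le\sum_i\lambda_i|x-x^i|^{-1/(\rho-1)}$, where $\lambda_i\ge0$ and $\sum_i\lambda_i$ is small. In particular it includes small multiples of the homogeneous data $\theta(x_n/|x|)|x|^{-1/(\rho-1)}$, $\theta$ bounded, which produce self-similar solutions in \cite{AFP}.
\end{itemize}
\end{remark}

\subsection{Failure of the original statement}

\begin{theorem}\label{counter}
Let $\frac{n-1}p<\alpha<\frac{n-1}q$, $\lambda>0$ and
\[
u_0(x)=\lambda\,(1+|x'|)^{-\alpha}\,\mathbf 1_{\{0<x_n<1\}} .
\]
Then $u_0\in L^p(\R^n_+)$ and $\|u_0\|_{p,n}\to0$ as $\lambda\to0$. However, for every $\lambda>0$, every $h$ satisfying \eqref{h} and every $V\in L^{(n-1,\infty)}(\partial\R^n_+)$, equation \eqref{int} has no solution in $BC((0,\infty);\XX_{p,q})$.
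\end{theorem}

The obstruction is that the heat flow does not improve decay in $x'$. This is the familiar fact that translation invariant operators cannot lower the Lebesgue exponent \cite{Ho}.

\section{Proofs}\label{proofs}

\subsection{Linear estimates}

All the linear estimates are derived from the following inequality.

\begin{lemma}\label{average}
Let $d,d'\in\{n-1,n\}$, $1<r<\infty$ and $t>0$. If $A\subset\Omega_d$ has measure $R^d\in(0,\infty)$, then
\begin{equation}\label{key}
\frac1{|A|}\int_A\int_{\Omega_{d'}}G(x,y,t)|f(y)|\,dy\,dx\le
t^{\frac{d'-n}2}\Big[t^{-\frac{d'}2}\min\big(1,\sqrt t/R\big)^{d}\Big]^{\frac1r}\|f\|_{r,d'} .
\end{equation}
\end{lemma}

\begin{proof}
If $0\le\phi\le L$ is integrable on $\Omega_{d'}$, then the layer-cake formula, \eqref{norm} and H\"older's inequality on $(0,L)$ give
\begin{equation}\label{cake}
\begin{split}
\int|f|\phi=\int_0^L\!\int_{\{\phi>\lambda\}}|f|\,dy\,d\lambda
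&\le\|f\|_{r,d'}\int_0^L|\{\phi>\lambda\}|^{1-\frac1r}d\lambda\\
&\le\|f\|_{r,d'}\,L^{\frac1r}\Big(\int\phi\Big)^{1-\frac1r}.
\end{split}
\end{equation}
Take $\phi(y)=|A|^{-1}\int_AG(x,y,t)\,dx$. By \eqref{G}, we have $\int_{\Omega_{d'}}\phi\le t^{(d'-n)/2}$ and
\[
\phi\le\min\big(t^{-n/2},\,t^{(d-n)/2}R^{-d}\big)=t^{-n/2}\min\big(1,\sqrt t/R\big)^d .
\]
Inserting these bounds in \eqref{cake} gives \eqref{key}.
\end{proof}

\begin{lemma}\label{free}
Let $u_0\in L^{(p,\infty)}(\R^n_+)$ and $u_1=S(\cdot)u_0$. Then $u_1\in E_p$, $\|u_1\|_{E_p}\le2\|u_0\|_{p,n}$, and $u_1(t)\rightharpoonup u_0$ in $\mathcal S'(\R^n_+)$ as $t\to0^+$. If moreover $|u_0(x)|\le g(x')$ with $g\in L^{(q,\infty)}(\R^{n-1})$, then $u_1\in E_q$ and $\|u_1\|_{E_q}\le\|u_0\|_{p,n}+\|g\|_{q,n-1}$.
\end{lemma}

\begin{proof}
For $d'=n$ and $r=p$, the right side of \eqref{key} is at most $t^{\frac{d-n}{2p}}|A|^{-\frac1p}\|u_0\|_{p,n}$. Therefore
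\[
\big\|S(t)|u_0|\big\|_{p,d}\le t^{\frac{d-n}{2p}}\|u_0\|_{p,n}\qquad(d=n-1,\,n).
\]
If $|u_0|\le g$, then integration in $y_n$ shows that $S(t)|u_0|(\cdot,0)$ is at most the convolution of $g$ with the heat kernel of $\R^{n-1}$. This is an average of translates of $g$, so $\|S(t)|u_0|\|_{q,n-1}\le\|g\|_{q,n-1}$. The two norm bounds follow. Continuity in each of these norms follows as well, since \eqref{Gt} gives
\[
|u_1(t')-u_1(t)|\le C\int_t^{t'}S(2\tau)|u_0|\,\frac{d\tau}\tau\qquad(0<t<t').
\]
Finally, $u_0\in L^1+L^{2p}$. On both spaces $S(t)$ converges strongly to the identity, being the Gaussian convolution of the even extension.
\end{proof}

\begin{lemma}\label{duhamel}
Let $d\in\{n-1,n\}$, $1<r,m<\infty$ and $0\le\sigma<1$. Put
\[
b=\frac{n-1}r,\qquad c=\frac dm,\qquad \theta=\frac{1-b+c}2,
\]
and assume that $0\le\theta\le\frac12$. If $f$ is measurable and $\|f(t)\|_{r,n-1}\le Nt^{-\sigma}$ for all $t>0$, then
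\begin{equation}\label{H}
\|\HH f(t)\|_{m,d}\le CN\,t^{\theta-\sigma}\qquad(t>0).
\end{equation}
If $f$ is also continuous from $(0,\infty)$ to $L^{(r,\infty)}(\Omega_{n-1})$, then $\HH f$ is continuous from $(0,\infty)$ to $L^{(m,\infty)}(\Omega_d)$.
\end{lemma}

\begin{proof}
Let $A\subset\Omega_d$ with $|A|=R^d$, so that $|A|^{1/m}=R^c$. Apply \eqref{key} with $d'=n-1$. Since $d\ge n-1$, the bracket in \eqref{key}, at time $\tau$, is at most $\max(R,\sqrt\tau)^{-(n-1)}$. By Tonelli's theorem,
\begin{equation}\label{conv}
|A|^{\frac1m-1}\int_A|\HH f(t)|\le\int_0^tk_R(\tau)\,\|f(t-\tau)\|_{r,n-1}\,d\tau,
\quad k_R(\tau)=\frac{R^c}{\sqrt\tau\,\max(R,\sqrt\tau)^{b}} .
\end{equation}
Uniformly in $R$, we have
\begin{equation}\label{k}
k_R(\tau)\le\tau^{\theta-1},\qquad\int_0^tk_R(\tau)\,d\tau\le Ct^\theta .
\end{equation}
The first bound holds because $0<c\le b$, and it implies the second when $\theta>0$. When $\theta=0$ we have $b=c+1$, and
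\[
\int_0^\infty k_R(\tau)\,d\tau=2R^c\int_0^\infty\max(R,z)^{-c-1}dz=2+\frac2c .
\]
By \eqref{k}, the right side of \eqref{conv} is at most
\[
N\Big(\frac t2\Big)^{-\sigma}\int_0^{t/2}k_R(\tau)\,d\tau+N\Big(\frac t2\Big)^{\theta-1}\int_{t/2}^t(t-\tau)^{-\sigma}d\tau\le CNt^{\theta-\sigma}.
\]
This proves \eqref{H}. Applied to $|f|$, it also shows that the integral defining $\HH f(x,t)$ converges absolutely for a.e.\ $x\in\Omega_d$.

Now let $f$ be continuous, and fix $0<t_0<T$. Suppose first that $f$ vanishes for $t$ outside a compact subset of $(0,\infty)$. Extended by zero, it is uniformly continuous on $\R$. For $0<t,t'\le T$, the argument giving \eqref{conv}, together with \eqref{k}, yields
\[
\|\HH f(t)-\HH f(t')\|_{m,d}\le CT^\theta\sup_{\tau}\|f(t-\tau)-f(t'-\tau)\|_{r,n-1},
\]
so $\HH f$ is continuous. In general, let $0<\delta<t_0/2$, and let $\chi\in C_c((0,\infty))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[\delta,T]$. For $t\in[t_0,T]$, \eqref{conv} and \eqref{k} give
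\[
\|\HH f(t)-\HH(\chi f)(t)\|_{m,d}\le N\Big(\frac{t_0}2\Big)^{\theta-1}\frac{\delta^{1-\sigma}}{1-\sigma}.
\]
Letting $\delta\to0$, we see that $\HH f$ is a uniform limit of continuous maps on $[t_0,T]$.
\end{proof}

\subsection{Nonlinear estimates}

Put $\NN u=\HH(h(u))$ and $\TT_Vu=\HH(Vu)$. Let $\|u\|_*=\min(\|u\|_{E_p},\|u\|_{E_q})$, where a norm is $+\infty$ if $u$ is not in the corresponding space.

\begin{lemma}\label{nonlinear}
There are $\delta_1,K>0$, depending only on $n,\rho,\eta$, such that for $s\in\{p,q\}$ and $V\in L^{(n-1,\infty)}(\partial\R^n_+)$ the operators $\TT_V$ and $\NN$ map $E_s$ into itself, and for $u,v\in E_s$,
\begin{align}
\|\TT_Vu\|_{E_s}&\le\delta_1\|V\|_{n-1,n-1}\|u\|_{E_s},\label{T}\\
\|\NN u-\NN v\|_{E_s}&\le K\big(\|u\|_*^{\rho-1}+\|v\|_*^{\rho-1}\big)\|u-v\|_{E_s}.\label{N}
\end{align}
Moreover, $\TT_Vu(t)$ and $\NN u(t)$ tend to $0$ in $\mathcal S'(\R^n_+)$ as $t\to0^+$.
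\end{lemma}

\begin{proof}
We treat the nonlinearity as a second potential. Let $W=V$ and $N=\|V\|_{n-1,n-1}$, or let $W=|w|^{\rho-1}$ and $N=\|w\|_*^{\rho-1}<\infty$. By \eqref{holder},
\[
\|W(t)\|_{j,n-1}\le CNt^{-\mu},\qquad\text{where }(j,\mu)=(n-1,0)\text{ or }\big(n,\tfrac1{2n}\big).
\]
The second pair occurs when $w$ is measured in $E_p$. In both cases $\frac{n-1}j=1-2\mu$. For $z\in E_s$, \eqref{holder} now gives
\[
\|Wz(t)\|_{r,n-1}\le CN\|z\|_{E_s}t^{-\sigma},\qquad
\sigma=\beta_s+\mu,\quad b=\frac{n-1}r=\frac{n-1}s+1-2\mu=a+1-2\sigma .
\]
Here $0<b\le a+1<n-1$, so that $1<r<\infty$, and $0\le\sigma\le\frac{a+1}{2n}<\frac12$. Lemma \ref{duhamel} therefore applies to $f=Wz$, and to $|f|$, with each of the following choices:
\[
\begin{array}{c|c|c|c}
(d,m)&c&\theta&\theta-\sigma\\ \hline
(n-1,\,s)&(n-1)/s&\mu&-\beta_s\\
(n,\,p)&a&\sigma&0\\
(n,\,n/b)&b&1/2&1/2-\sigma
\end{array}
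\]
The first two rows bound the $E_s$-norm of $\HH(|Wz|)$ by $CN\|z\|_{E_s}$. This gives \eqref{T}. It also gives \eqref{N}, because \eqref{h} implies
\[
|\NN u-\NN v|\le\eta\,\HH\big(|u|^{\rho-1}|u-v|\big)+\eta\,\HH\big(|v|^{\rho-1}|u-v|\big).
\]
Since $|h(u)|\le\eta|u|^{\rho-1}|u|$, the third row shows that $\TT_Vu(t)$ and $\NN u(t)$ tend to zero as $t\to0^+$, each in a space $L^{(m,\infty)}(\R^n_+)$ with $m>1$. By \eqref{cake} they tend to zero in $\mathcal S'(\R^n_+)$.

Finally, let $u\in E_s$. By \eqref{h} and \eqref{holder}, the curves $Vu$ and $h(u)$ are continuous in their respective spaces $L^{(r,\infty)}(\Omega_{n-1})$; for $h(u)$ we measure $w=u$ in $E_s$, so that $r=s/\rho$. By Lemma \ref{duhamel}, $\TT_Vu$ and $\NN u$ are continuous in $\XX_{p,s}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Phi(u)=u_1+\NN u+\TT_Vu$. By \eqref{small} and Lemma \ref{nonlinear},
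\begin{equation}\label{contr}
\|\Phi(u)-\Phi(v)\|_{E_s}\le\frac{1+\gamma}2\,\|u-v\|_{E_s}\qquad\text{if }u,v\in E_s\text{ and }\|u\|_*,\|v\|_*\le M .
\end{equation}

\medskip\noindent\textbf{Part (A).} We have $\Phi(0)=u_1$. Hence, on the closed ball of radius $M$ in $E_s$, \eqref{contr} gives
\[
\|\Phi(u)\|_{E_s}\le\varepsilon+\frac{1+\gamma}2M=M .
\]
So $\Phi$ is a contraction of this ball and has exactly one fixed point in it. The convergence to $u_0$ is contained in Lemmas \ref{free} and \ref{nonlinear}.

\medskip\noindent\textbf{Part (B).} Let $\tilde\gamma$ and $\tilde M$ be the constants of the second pair. We prove the bound with $\min(\gamma,\tilde\gamma)$ in place of $\gamma$. That statement is symmetric, so we may assume $\gamma\le\tilde\gamma$. Write
\[
u-\tilde u=S(\cdot)(u_0-\tilde u_0)+\TT_{V-\tilde V}\tilde u+(\NN u-\NN\tilde u)+\TT_V(u-\tilde u).
\]
Both $KM^{\rho-1}$ and $K\tilde M^{\rho-1}$ are at most $\frac{1-\gamma}4$, so the last two terms have total norm at most $\frac{1+\gamma}2\|u-\tilde u\|_{E_s}$. Consequently
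\[
\frac{1-\gamma}2\|u-\tilde u\|_{E_s}\le\|S(\cdot)(u_0-\tilde u_0)\|_{E_s}+\delta_1\tilde M\|V-\tilde V\|_{n-1,n-1},
\]
and $\tilde M\le(4K)^{-a}$. The assertion for $s=p$ follows from Lemma \ref{free}.

\medskip\noindent\textbf{Part (C).} Lemma \ref{free} gives $u_1\in E_p$ and $\|u_1\|_{E_p}\le\varepsilon$, so (A) applies with $s=p$. The iterates $\Phi^i(0)$ satisfy $\|\Phi^i(0)\|_{E_p}\le M$ and converge to $u$ in $E_p$.

Suppose that $u_1\in E_q$. Then the iterates also lie in $E_q$, and \eqref{contr} with $s=q$ gives
\[
\|\Phi^{i+1}(0)-\Phi^i(0)\|_{E_q}\le\Big(\frac{1+\gamma}2\Big)^i\|u_1\|_{E_q}.
\]
So they converge in $E_q$ to a limit of norm at most $\frac2{1-\gamma}\|u_1\|_{E_q}$. This limit is $u$, because convergence in either space implies convergence in $L^1_{\rm loc}(\Omega_d)$ for each $t$ and $d$. If $v$ is a solution with $\|v\|_{E_q}\le M$, then \eqref{contr} with $s=q$ applies to $u$ and $v$, and gives $u=v$.

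Conversely, if $v\in E_q$ is any solution, then $u_1=v-\NN v-\TT_Vv\in E_q$ by Lemma \ref{nonlinear}.\qed

\subsection{Proof of Theorem \ref{counter}}

Since $\alpha p>n-1$, we have $u_0\in L^p(\R^n_+)\subset L^{(p,\infty)}(\R^n_+)$, with norm proportional to $\lambda$. Fix $t>0$. Integrating only over $|y'-x'|<1$, $0<y_n<1$, we find $c_t>0$ such that
\[
S(t)u_0(x',0)\ge c_t\lambda\,(2+|x'|)^{-\alpha}\qquad(x'\in\R^{n-1}).
\]
Taking the ball $\{|x'|<R\}$ as the set $A$ in \eqref{norm}, we obtain, for some $c_t'>0$,
\[
\|S(t)u_0\|_{q,n-1}\ge c_t'\lambda\,R^{\frac{n-1}q}(2+R)^{-\alpha}\longrightarrow\infty\qquad(R\to\infty).
\]
Thus $S(t)u_0\notin\XX_{p,q}$ for every $t>0$. When $h=0$ and $V=0$, this function, which is smooth up to the boundary, is the only solution of \eqref{int}, and we are done. In general, a solution $u\in E_q$ would give $S(\cdot)u_0=u-\NN u-\TT_Vu\in E_q$ by Lemma \ref{nonlinear}, which requires no smallness. This is a contradiction.\qed

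\end{document}
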